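\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{times}

\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\mathbb{A}}

\begin{document}

\title{Online Bin Packing with One Bit of Advice per Item}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
Boyar, Kamali, Larsen, and L\'opez-Ortiz proved that $2n+o(n)$ bits of advice suffice to pack $n$ items online with competitive ratio $4/3+\varepsilon$. We give a short, self-contained proof of a stronger statement: $n+O(\log n)$ bits suffice for ratio $1+\varepsilon$. The proof combines classical linear grouping with the observation that a single bit identifies the group of an item, however many groups there are. We also give a direct counting proof of their lower bound for ratios below $9/8$. The same count shows that one bit per item is the best possible rate as $\varepsilon$ tends to zero.
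\end{abstract}

\section{Introduction}

An instance of \emph{online bin packing} is a sequence of items with sizes in $(0,1]$. Each item has to be placed for good in a bin of capacity $1$ before the next one is seen, and the cost is the number of bins used. The simplest strategy, Next-Fit, keeps filling its latest bin and starts a new one when an item does not fit there. No online strategy has a competitive ratio below $1.54$~\cite{BBDEL21}.

Boyar, Kamali, Larsen, and L\'opez-Ortiz~\cite{BKLL} asked how this changes when an oracle that knows the input supplies some bits of \emph{advice}. Besides bounds for optimal packings and a $3/2$-competitive algorithm with logarithmic advice, they proved the following, which we take as their main theorem.

\begin{quote}
For every $\varepsilon>0$, there is an online algorithm with competitive ratio $4/3+\varepsilon$ that reads $2n+o(n)$ bits of advice~\cite[Theorem~5]{BKLL}.
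\end{quote}

Their proof divides the bins of an optimal packing into good and bad ones, and divides the bad ones again by their number of items. It then combines approximate packings, First-Fit, an exchange argument for Best-Fit, and a weighting argument for Harmonic. They also showed, through two reductions, that ratios below $9/8$ require linear advice~\cite[Theorem~6]{BKLL}.

Using a different classification of the items, Zhao and Shen~\cite{ZS} obtained ratio $5/4$ with three bits per item, and Zhao, Li, and Shen~\cite{ZLS} reduced this to two bits. The works closest to ours are two that use the \emph{linear grouping} of Fernandez de la Vega and Lueker~\cite{FL}. Renault, Ros\'en, and van Stee~\cite{RRS} reach ratio $1+\varepsilon$ with $O(\frac1\varepsilon\log\frac1\varepsilon)$ bits per item, by sending the group of each item along with the patterns of the bins. For the dual problem of maximizing the number of packed items, Borodin, Pankratov, and Salehi-Abari~\cite{BPS} reserve a slot for each large item and send the sizes at which the groups are cut. The length of their advice therefore depends on the precision of the input. On the negative side, the threshold $9/8$ was raised to $7/6$ by Angelopoulos et al.~\cite{ADKRR} and to $4-2\sqrt2$ by Mikkelsen~\cite{Mik}.

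\subsection{Model}

As in~\cite{BKLL}, we use the advice-on-tape model of~\cite{BKKKM}. We write $\alg(\sigma)$ and $\opt(\sigma)$ for the cost of an algorithm $\alg$ and the optimal cost on a sequence $\sigma$. Logarithms are binary.

\begin{definition}
An \emph{online algorithm with advice} chooses the bin of each item as a function of that item, the earlier items, and the content of an advice tape. It is \emph{$c$-competitive with $s(n)$ bits of advice} if, for some constant $c_0\geq 0$, every sequence $\sigma$ of at most $n$ items has a tape on which the algorithm reads at most the first $s(n)$ bits and $\alg(\sigma)\leq c\,\opt(\sigma)+c_0$.
\end{definition}

An integer between $0$ and $n$ can be written in $O(\log n)$ bits so that the algorithm recognizes where it ends: double each binary digit and append $01$.

\subsection{Contribution}

In Section~\ref{sec:upper} we prove that $n+O(\log n)$ bits of advice suffice for ratio $1+\varepsilon$, for every fixed $\varepsilon>0$. This contains the main theorem of~\cite{BKLL}, with a better ratio and half the advice. The algorithm has one rule for large items and one for small items, and it is analyzed by a single volume bound.

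Linear grouping, bin patterns, and reserved slots are taken from~\cite{FL,RRS,BPS}. What we add is Lemma~\ref{lem:bit}, which we have not seen used for this problem. Neither the groups nor their boundaries need to be spelled out, since an item can copy its group from one of its two neighbors among the earlier items. This lets the standard offline argument fit within the advice budget, and all the machinery of the original proof can be dropped.

Section~\ref{sec:upper} is complete by itself. In Section~\ref{sec:lower} we also reprove the $9/8$ lower bound without reductions, in a form which shows that the leading term $n$ of our advice cannot be reduced as $\varepsilon\to0$.

\section{An Algorithm with One Bit per Item}\label{sec:upper}

The idea is to round the large items to a constant number of sizes. A packing of the rounded items then has a description of logarithmic length. The algorithm can follow this packing as long as it learns, for each large item, which of the rounded sizes it received.

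Fix an integer $k\geq4$; constants in the $O$-notation may depend on $k$. An item is \emph{large} if its size exceeds $1/k$, and \emph{small} otherwise. Rank the large items of a nonempty sequence $\sigma$ as $a_1\geq a_2\geq\dots\geq a_\ell$, with equal sizes in order of arrival. Note that $\ell\leq k\,\opt(\sigma)$.

\begin{definition}
Let $g=\lceil\opt(\sigma)/k\rceil$. The \emph{type} of $a_i$ is $\lceil i/g\rceil\in\{1,\dots,k^2\}$. The \emph{rounded size} of a large item is the largest size of an item of its type. The rounded size of a small item is its own size.
\end{definition}

\begin{lemma}\label{lem:bit}
An online algorithm can determine the type of each large item on arrival, using $O(\log n)$ bits of advice at the start and at most one bit per large item.
\end{lemma}

\begin{proof}
For each of the $k^2$ types, the oracle writes the position in $\sigma$ of the earliest item of that type, or $0$ if there is none. This identifies the types of those items.

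The algorithm keeps the large items seen so far in a list ordered by rank, which takes only comparisons. Suppose that it inserts an item $x$ whose type already occurred on an earlier item $y$. The neighbor of $x$ in the direction of $y$ is either $y$ or ranked between $x$ and $y$. A type consists of consecutive ranks, so this neighbor has the same type as $x$. One bit gives the direction, and the algorithm copies the neighbor's type.
\qed
\end{proof}

\begin{quote}
For example, suppose that $0.40$ is inserted between $0.52$, of type $2$, and $0.34$, of type $5$. If it has type $3$ or $4$, it is the earliest of its type and was announced at the start. Otherwise its type is $2$ or $5$, and one bit decides.
\end{quote}

The next lemma is the usual shifting argument. We include its proof.

\begin{lemma}[\cite{FL}]\label{lem:shift}
With their rounded sizes, the items of $\sigma$ fit in $\opt(\sigma)+g$ bins.
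\end{lemma}

\begin{proof}
For $i>g$, the item $a_{i-g}$ belongs to the type preceding that of $a_i$, so it is at least as large as the rounded $a_i$. Take an optimal packing and remove its large items. For each $i>g$, put the rounded $a_i$ in the place vacated by $a_{i-g}$. Give each of the at most $g$ remaining items a new bin.
\qed
\end{proof}

We now describe the algorithm. The oracle fixes a packing of the rounded items into $B\leq\opt(\sigma)+g$ nonempty bins. If the large items of a bin have total rounded size $w$, its \emph{allowance} $r$ is $1-w$ rounded down to a multiple of $1/k$. Thus
\begin{equation}\label{eq:allow}
1-1/k<w+r\leq1.
\end{equation}
The \emph{pattern} of a bin consists of its allowance and its number of items of each type. A bin holds fewer than $k$ large items, so there are at most $(k+1)k^{k^2}$ patterns. For each pattern, in a fixed order, the oracle writes the number of bins that have it. The advice of Lemma~\ref{lem:bit} follows.

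From these numbers the algorithm sets up $B$ \emph{planned} bins with the given patterns, each with one \emph{slot} of the appropriate type for every large item in its pattern. It serves an item $x$ as follows.

\begin{itemize}
\item If $x$ is large, find its type by Lemma~\ref{lem:bit} and put it in a free slot of that type.
\item If $x$ is small, put it in any planned bin where the total size of the small items, $x$ included, stays within the allowance. If there is no such bin, pack $x$ by Next-Fit in a separate list of \emph{extra} bins.
\end{itemize}

\begin{theorem}\label{thm:upper}
For every integer $k\geq4$, this algorithm reads at most $n+O(\log n)$ bits of advice and packs every sequence $\sigma$ of $n$ items in at most
\[
\frac{k+1}{k-2}\,\opt(\sigma)+3
\]
bins.
\end{theorem}

\begin{proof}
The advice consists of a constant number of integers between $0$ and $n$, followed by at most one bit per item. Each type has exactly as many slots as items, so every large item finds a slot and every slot is eventually filled. A planned bin receives a total size of at most $w+r\leq1$. Hence the packing is valid.

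We claim that
\begin{equation}\label{eq:volume}
(\alg(\sigma)-1)(1-2/k)\leq B.
\end{equation}
This is clear if no extra bin is used. Otherwise, some item of size at most $1/k$ was refused by all planned bins. Measured in rounded sizes, each planned bin then ends with a level above $w+r-1/k$, which exceeds $1-2/k$ by~\eqref{eq:allow}. Each extra bin but the last has also refused a small item, and so has a level above $1-1/k$. The total rounded size of all items is at most $B$, because they fit in $B$ bins. This proves~\eqref{eq:volume}. Since $B\leq\frac{k+1}{k}\opt(\sigma)+1$ and $k\geq 4$,
\[
\alg(\sigma)\leq\frac{k}{k-2}\,B+1\leq\frac{k+1}{k-2}\,\opt(\sigma)+3.
\]
\qed
\end{proof}

Taking $k=11$ gives cost at most $\frac43\opt(\sigma)+3$, which proves the main theorem of~\cite{BKLL} with the same additive constant. Taking $k\geq\max\{4,\,2+3/\varepsilon\}$ gives the following.

\begin{corollary}\label{cor:upper}
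For every $\varepsilon>0$, there is a $(1+\varepsilon)$-competitive algorithm that reads $n+O(\log n)$ bits of advice.
\end{corollary}

\section{A Matching Lower Bound}\label{sec:lower}

We keep the three-phase input of~\cite{BKLL}, whose middle phase is a binary search, but let $q$ items of that phase share a bin. This needs multiplicative gaps between sizes, a device due to Balogh et al.~\cite{BBDEL16}. In place of the reductions, we apply directly the counting argument behind the string guessing bound of~\cite{BHKKSS}. A bound of $(1-o(1))n$ bits as $\varepsilon\to0$ was known for the dual problem~\cite{BPS}.

Let $H(\gamma)=-\gamma\log\gamma-(1-\gamma)\log(1-\gamma)$. We use two standard estimates: $\binom{N}{N/2}\geq2^N/\sqrt{2N}$ for even $N\geq2$, and $\sum_{i\leq\gamma N}\binom Ni\leq2^{H(\gamma)N}$ for $0<\gamma\leq1/2$.

Fix integers $q,m\geq1$ and let $N=2qm$. Define
\[
f(p)=\frac1{2q+1}+\eta\,(q+1)^p,
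\]
where $\eta>0$ is so small that $f(2^N)<\frac1{2q}$. Let $z$ be a string of $N/2$ zeros and $N/2$ ones, and let $Z$ be its value as a binary number. For $1\leq t\leq N$, let $p_t$ be the value of the $N$-digit binary number $z_1\cdots z_{t-1}10\cdots0$. The sequence $\sigma_z$ consists of
\begin{itemize}
\item $m$ \emph{early} items of size $1-qf(2^N)$, followed by
\item $N$ \emph{probes} of sizes $f(p_1),\dots,f(p_N)$, followed by
\item $m$ \emph{late} items of size $1-qf(Z)$.
\end{itemize}
Probe $t$ is \emph{light} if $z_t=1$, in which case $p_t\leq Z$. It is \emph{heavy} if $z_t=0$, in which case $p_t\geq Z+1$. The input up to and including probe $t$ depends only on $z_1,\dots,z_{t-1}$.

Early and late items exceed $1/2$, so they occupy $2m$ distinct bins, which we also call early and late. An early bin has room for $q$ heavy probes and a late bin for $q$ light ones. Hence $\opt(\sigma_z)=2m$. We say that an algorithm \emph{guesses} heavy when it puts a probe in an early bin, and guesses light otherwise.

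\begin{lemma}\label{lem:errors}
An algorithm that packs $\sigma_z$ in $2m+E$ bins makes at most $4q^2E$ wrong guesses.
\end{lemma}

\begin{proof}
Every probe exceeds $\frac1{2q+1}$. So an early or late bin holds at most $q$ probes, and each of the other $E$ bins holds at most $2q$. A late bin with a heavy probe holds at most $q-1$ probes, since $q$ probes that include a heavy one have total size at least $\frac q{2q+1}+\eta(q+1)^{Z+1}>qf(Z)$. If there are $d$ such bins, counting the probes gives $2qm\leq2qm-d+2qE$, that is, $d\leq2qE$.

The number of heavy probes outside the early bins is therefore at most $(q-1)d+2qE\leq2q^2E$. There are $qm$ heavy probes, and the early bins hold at most $qm$ probes. Hence the number of light probes inside the early bins is at most the number of heavy probes outside them. These two kinds of probes account for all wrong guesses.
\qed
\end{proof}

\begin{theorem}\label{thm:lower}
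Fix an integer $q\geq1$ and $1<c<1+\frac1{8q}$. If an algorithm is $c$-competitive with $s(n)$ bits of advice, then
\[
s(n)\geq\frac q{q+1}\bigl(1-H(4q(c-1))\bigr)\,n-\frac12\log n-O(1).
\]
\end{theorem}

\begin{proof}
Let $n$ be large and $m=\lfloor n/(2q+2)\rfloor$, so that each $\sigma_z$ has at most $n$ items. Put $\gamma=4q(c-1)\in(0,1/2)$. With the appropriate advice we have $E\leq2m(c-1)+c_0$, so by Lemma~\ref{lem:errors} there are at most $\gamma N+4q^2c_0$ wrong guesses.

The first $s(n)$ bits of the tape and the set of positions of the wrong guesses determine $z$. Indeed, knowing $z_1,\dots,z_{t-1}$, we can run the algorithm through probe $t$, observe its guess, and correct it if necessary to obtain $z_t$. Thus
\[
\frac{2^N}{\sqrt{2N}}\leq\binom N{N/2}\leq2^{s(n)}\sum_{i\leq\gamma N+4q^2c_0}\binom Ni\leq2^{s(n)+H(\gamma)N+O(1)},
\]
where the last step uses $H(\gamma+O(1/N))=H(\gamma)+O(1/N)$. Now take logarithms and substitute $N=\frac q{q+1}n-O(1)$.
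\qed
\end{proof}

For $q=1$ and $1<c<9/8$, the bound is $\frac12(1-H(4c-4))n-\frac12\log n-O(1)$. Theorem~6 of~\cite{BKLL} has the same leading term and subtracts at least $\frac12\log n+\log\log n$, so it follows for all sufficiently large $n$. (With an arbitrary additive constant $c_0$, no such bound can hold for all small $n$.) Choosing first $q$ large and then $\varepsilon=c-1$ small gives the counterpart of Corollary~\ref{cor:upper}.

\begin{corollary}
For every $\delta>0$ there is an $\varepsilon>0$ such that every $(1+\varepsilon)$-competitive algorithm needs at least $(1-\delta)n$ bits of advice for all sufficiently large $n$.
\end{corollary}

\section{Concluding Remarks}

The advice needed for ratio $1+\varepsilon$ tends to exactly one bit per item as $\varepsilon\to0$. Like the algorithm of~\cite{BKLL}, ours starts by reading $O(\log n)$ bits, with a large constant depending on $\varepsilon$. It therefore does not replace the result of~\cite{RRS} in the stricter model where only a fixed number of bits arrives with each request. Our arguments also leave open the best ratio attainable with sublinear advice.

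\end{document}
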